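# Guess & Check Codes for Quantum Errors at the No-Cloning Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum code on $n$ registers can survive the erasure of $t$ registers only if $n>2t$. Crépeau, Gottesman and Smith showed that, if a small decoding error $2^{-\kappa}$ is allowed, the same number of *adversarial errors* can be corrected. At the extreme $n=2t+1$, however, the known constructions use registers of at least $\Omega(n)$ qubits, even for a one-qubit message. We remove this linear dependence. For all $n>2t$, we encode $m$ qubits into $n$ registers of $\lceil m/(n-2t)\rceil+O(\kappa+\log n+\log m)$ qubits and correct $t$ adversarial errors in polynomial time. Together with a converse, this shows that the optimal register size for $n=2t+1$ is $\Theta(m+\kappa)$ whenever $\kappa\ge\log n$. The decoder follows the Guess & Check principle: it guesses which blocks of registers to erase, checks the guess against parities, and finishes with MDS erasure decoding.

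## I. Introduction

Errors are more expensive than erasures. An exact quantum code on $n$ registers can correct $\lfloor (n-1)/2\rfloor$ erasures [3], and no-cloning forbids more. It can correct at most $(n-1)/4$ errors at unknown locations [2]. For example, a code on five registers can recover from two erasures but from only one error.

Approximate recovery closes this gap. Crépeau, Gottesman and Smith [4] correct $t$ errors with $n=2t+1$ and decoding error $2^{-\kappa}$. They authenticate each register with its own key [5] and secret-share all $n$ keys. Up to logarithmic terms, their registers have $O(n(m+\kappa))$ qubits for an $m$-qubit message.

Bergamaschi, Golowich and Gunn [6] obtain registers of constant size for rate $R$ and $t\le(1-R-\gamma)n/2$. That size grows polynomially in $1/\gamma$, and the threshold $n=2t+1$ corresponds to $\gamma$ of order $1/n$. Ma, Tan and Wright [7] show that Haar-random codes approximately attain the quantum Hamming bound. At the threshold this gives registers of $m+O(n+\kappa)$ qubits, without an efficient decoder. The Hamming bound itself,
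$$\binom nt(4^q-1)^t\,2^m\le 2^{nq},$$
forces a register size $q\ge m+\Omega(n)$ on any nondegenerate code with $n=2t+1$.

The classical counterpart is robust secret sharing, where shares can authenticate one another [8], [9]. Bishop *et al.* [10] made the authentication graph sparse and secret, and later work [11], [12] reached an overhead of $O(\kappa\log n(\log n+\log m))$ bits. These schemes rely on one party holding a copy of information about another party's share, so they do not apply directly to quantum shares. Using them to share the keys of [4] does not remove the factor $n$, since there are $n$ keys. To the best of our knowledge, no code at the no-cloning bound was known with registers of $o(n)$ qubits, even with unbounded decoding time.

```
 m qubits    Block I       n data blocks    Block III
 -------->  quantum MDS  ---------------->  append trap y_j,  ---> quantum part j
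               code                         apply V_k
                                                ^  k, y_j
             Block II                           |      Block IV
          random polynomials f, g  -------------+--->  parities on  ---> label j
                                          pieces w_j   other pieces
```

*Fig. 1. The encoder. Block I splits the message into $n$ data blocks, any $n-t$ of which recover it. Block II draws polynomials $f$ and $g$ with $\deg f\le t$ and $\deg g<4t$. It sets the key $k=f(0)$ and gives register $j$ one value $y_j$ of $g$ as a trap. A classical piece $w_j$ contains one value of $f$ and three more values of $g$. Block III scrambles each data block with its trap, using the same key for all registers. Block IV adds parities with which the registers test one another's pieces. The classical content of a register is its label.*

*Contributions:* We start from the Guess & Check (GC) codes of Kas Hanna and El Rouayheb [1]. Their decoder handles deletions by guessing which blocks are affected, treating those blocks as erasures of an MDS code, and checking the guess with extra parities. In our setting there are exponentially many error locations and no natural blocks. Our contributions are as follows.

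- (i) We compute a *constant* number of blocks from the received word, so that some union of blocks is nearly the right set to erase. A check and a vote then locate the altered pieces accurately enough for decoding.
- (ii) We replace the $n$ keys of [4] by one key and a polynomial of traps. A corrupted register either alters its piece or helps the decoder learn the traps.
- (iii) We obtain efficient codes within an additive $O(\kappa+\log n+\log m)$ qubits per register of the Singleton bound for erasures, and we prove a converse.

Several ingredients are borrowed. The scrambling is a purity test in the sense of [5]. Secret sparse testing and padded pieces come from [10]. Testing along an expander was studied in [13], where the algorithm for a bare honest majority takes exponential time. The rank bound in Claim 3 is the local-to-global argument of [14], and decoding by enumeration over a regularity partition appears in [15]. The fact that more participants can reveal more secret material, which underlies (ii), is familiar from communication-efficient secret sharing [16].

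## II. Notation

The message has $m$ qubits, and the codeword has $n>2t\ge2$ registers of $q$ qubits each. Logarithms are in base 2, $[n]=\{1,\dots,n\}$, and $\triangle$ denotes symmetric difference. The encoder may draw uniform samples from finite sets.

A *$t$-attack* is a channel with a Kraus representation in which each operator acts on at most $t$ registers. The set of registers may depend on the operator. This includes the adversary of [4], and also one who chooses registers adaptively.

The *decoding error* is the maximum of $1-\langle\psi|\rho_{\rm out}|\psi\rangle$ over all $t$-attacks and all pure states $\psi$ of the message and a reference system.

Fix $\eta=2^{-20}$ and $\mu=\eta^2/2$. We use three known facts.

**Reed–Solomon decoding.** A polynomial of degree less than $K$ can be found in polynomial time from $N$ evaluations, at most $E$ of them wrong, if $N-2E\ge K$.

**Expanders** [17, Thm. 1.3]. For every even $\Delta\geq4$ and all large $n$, one can construct in polynomial time a $\Delta$-regular graph on $[n]$ whose nontrivial eigenvalues are at most $2\sqrt{\Delta-1}+1$ in absolute value. For the remaining $n$ we use the complete graph with loops. So for every $n$ we have a regular graph, of degree at most an absolute constant $\Delta\ge3$, whose normalized adjacency matrix $G$ has nontrivial eigenvalues at most $\mu$ in absolute value. A *walk* is a random walk of $d$ vertices on this graph, with a uniform start.

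**Small-bias strings** [18]. An $N$-bit string can be generated in polynomial time from a seed of $O(\lambda+\log N)$ bits so that every nonzero linear functional has bias at most $2^{-\lambda}$. By Fourier inversion,
$$\Pr(s\text{ linearly independent functionals take prescribed values})\le 2^{-s}+2^{-\lambda}.\tag{1}$$

## III. Main Result

**Theorem 1.** *For all $n>2t\ge2$ and $m,\kappa\ge1$, the quantum GC code of Fig. 1 encodes $m$ qubits into $n$ registers and has the following properties:*

1. *Register size: $q=\lceil m/(n-2t)\rceil+O(\kappa+\log n+\log m)$ qubits.*
2. *Encoding and decoding take time polynomial in $n$, $m$ and $\kappa$.*
3. *Decoding error against $t$-attacks: at most $2^{-\kappa}$.*

**Theorem 2.** *Every code with decoding error $\delta=2^{-\kappa}\le1/8$ against $t$-attacks satisfies $(n-2t)q\ge(1-4\delta)m-2$. If $n=2t+1$, it also satisfies $q\ge\kappa/2-3$.*

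For $n=2t+1$, these theorems show that:

- (i) the optimal register size is $\Theta(m+\kappa)$ for all $\kappa\ge\log n$, and it is achieved in polynomial time;
- (ii) when $\kappa\to\infty$ and $m\gg\kappa+\log n$, it is $(1+o(1))m$, the same as for erasures;
- (iii) one qubit can be protected with error $1/\mathrm{poly}(n)$ by registers of $O(\log n)$ qubits, whereas the quantum Hamming bound requires $\Omega(n)$ of a nondegenerate code.

## IV. Examples

The examples use $n=5$ and $t=2$, and the adversary holds registers 1 and 2. They illustrate the traps. The location of altered pieces is treated in Section V.

**Example 1 (Encoding).** Block I produces five data blocks, any three of which recover the message. Block II draws $f$ of degree at most 2 and $g$ of degree at most 7. The adversary's pieces contain two values of $f$ and six values of $g$. Hence the key $f(0)$ and the traps $y_1,y_2$ remain uniform. The adversary's quantum parts are then maximally mixed for every key, so they reveal nothing about it.

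**Example 2 (Successful decoding).** Suppose the decoder knows which pieces are intact. It interpolates $f$, undoes the scrambling, and measures the traps.

- *Case 1:* Both pieces were altered. Registers 3, 4 and 5 supply 12 values of $g$, all correct.
- *Case 2:* Only piece 1 was altered. Four registers supply 16 values, and only the trap of register 2 can be wrong.
- *Case 3:* Neither piece was altered. Five registers supply 20 values, and at most two are wrong.

In each case Reed–Solomon decoding finds $g$. The decoder erases every register whose measured trap disagrees with $g$ and recovers the message from the rest. Each intact piece held by the adversary adds three correct values against at most one wrong value. This surplus will also absorb mistakes in locating the altered pieces.

**Example 3 (Decoding failure).** The adversary guesses a key $k'$, unscrambles register 1 with it, flips a data qubit, and scrambles again. If $k'=k$, the trap is unchanged and the decoder may use a damaged block. Theorem 1 shows that all failures together are rare.

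## V. General Encoding and Decoding

### A. Encoding

Let $N_0$ be the absolute constant of Claim 3 below, and put
$$\ell=\max\Big\{\Big\lceil\frac m{n-2t}\Big\rceil,\lceil\log 2n\rceil\Big\},\qquad u=\lceil\kappa+\log(n(\ell+1))\rceil+4,\qquad \beta=2^{-\kappa-7}.$$
Let $d$ be the least integer for which $\varepsilon=2e^{-\eta^2d/8}$ satisfies
$$(N_0+\Delta)\,n\,(n\varepsilon)^{\eta}\le\beta.\tag{2}$$
Then $d=O(\kappa+\log n)$. Also $n\varepsilon<1$, so $(N_0+\Delta)n\varepsilon\le\beta$. Put $\lambda=(\Delta+41)d$.

*1) Block I.* We use the polynomial code of [3]. Pad the message to $n-2t$ symbols of $GF(2^\ell)$. Fix $n-2t$ message points and $n$ evaluation points, all distinct. A basis state $|s\rangle$ is mapped to the uniform superposition of the evaluation vectors of the polynomials of degree less than $n-t$ that equal $s$ on the message points.

For any set $T$ of $n-t$ registers, the linear map
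$$(\text{values on }T)\longmapsto(s,\ \text{values outside }T)\tag{3}$$
is a bijection. Applying it to the blocks in $T$ yields the message, tensored with a maximally entangled state shared with the other $t$ blocks. Thus any $n-t$ blocks recover the message, and any $t$ blocks are maximally mixed and independent of the reference.

*2) Block II.* Over $GF(2^{2u})$, fix $4n$ distinct nonzero points $\xi_{j,0},\dots,\xi_{j,3}$, $j\in[n]$. Draw uniform polynomials $f$ of degree at most $t$ and $g$ of degree less than $4t$. Set $k=f(0)$, $y_j=g(\xi_{j,0})$, and
$$w_j=\big(f(\xi_{j,0}),\,g(\xi_{j,1}),\,g(\xi_{j,2}),\,g(\xi_{j,3}),\,\text{pad}_j\big),$$
where $\text{pad}_j$ consists of $\lambda$ fresh uniform bits.

*3) Block III.* For a bit string $v$, cut into zero-padded $u$-bit blocks $v_1,v_2,\ldots$, and for $\alpha\in GF(2^u)$, let $h_\alpha(v)=\sum_{i\ge1}v_i\alpha^i$. This map is $GF(2)$-linear in $v$. We write $h_\alpha^{\mathsf T}$ for its transpose.

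Split $k$ into halves $k_1,k_2$. The unitary $V_k$ acts on an $\ell$-qubit data block $x$ and two $u$-qubit trap blocks $y',y''$ as follows:

- apply Hadamard gates to $y''$;
- add $h_{k_1}(x)$ to $y'$;
- add $h_{k_2}^{\mathsf T}(y'')$ to $(x,y')$.

The quantum part of register $j$ is $V_k$ applied to data block $j$ and the basis state $|y_j\rangle$.

*4) Block IV.* Each register $i$ receives an independent *plan*, consisting of a walk and two seeds of small-bias strings with bias $2^{-\lambda}$. The strings are cut into vectors of the length of a piece. A *parity* on $w_j$ is the inner product of $w_j$ with one of these vectors, and each vector is used once.

- For each neighbor $j$ of $i$ in $G$, register $i$ stores $d$ parities on $w_j$ from the first seed. They form a *neighbor test*.
- For each of the $d$ steps of its walk, register $i$ stores 20 parities from the second seed on the piece visited. They form a *walk test*.

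The label of register $i$ consists of $w_i$, its plan and its parities. It is stored in the computational basis.

### B. Decoding

*1) Running the tests.* Measure all labels, replacing malformed plans by a default. A test *accepts* if all its parities agree with the received piece, and it *rejects* otherwise.

*2) The guessing part.* Let $M_{ij}=G_{ij}$ if the neighbor test of $i$ accepts $j$, and $M_{ij}=0$ otherwise. Take orthonormal eigenvectors of $M^{\mathsf T}M$ spanning the eigenspaces with eigenvalue at least $\eta^2$. Let $r$ be their number, and let $v_j\in\mathbb R^r$ list their $j$-th coordinates.

Compute the points $\sqrt n\,v_j$ to accuracy $1/32$. Registers whose computed point has norm above $1+\sqrt{2r/\eta}$ form block 0. Divide the others into blocks by a grid of cubes of diameter $1/16$. A *guess* is any union of blocks. It is a candidate for the set of intact pieces, and its complement is to be erased.

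*3) The checking part.* A walk test *disagrees* with a guess $U$ if it rejects a member of $U$ or accepts a nonmember.

**Definition 1.** A register *supports* $U$ if at most $4\eta d$ of its walk tests disagree with $U$. A guess is *possible* if at least $n-t$ registers support it.

The decoder picks any possible guess $U$.

*4) Refining the guess.* For $T\subseteq[n]$, define $\mathrm{Vote}(T)$ using walk tests only:

- let $D$ be the set of pieces that the tests of $T$ accept at least $d/8$ times and also reject at least $d/8$ times;
- let $T'$ be the set of members of $T$ with at most $\theta d$ tests on $D$, where $\theta=2^{-8}$;
- output the set of pieces that the tests of $T'$ accept at least $d/8$ times.

If $|U|\ge n-t+21\eta n$, put $S=U$. Otherwise, obtain $S$ by applying Vote $\lceil\log n\rceil$ times, starting from $U$.

*5) Recovering the key and the traps.* Decode $f$ from the $|S|$ values in the pieces of $S$. Apply $V_k^\dagger$ to every register and measure its trap. Decode $g$ from the $4|S|$ values in the pieces and traps of $S$.

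*6) Erasure decoding.* Erase each register whose measured trap differs from $g(\xi_{j,0})$. Apply (3) to the first $n-t$ remaining data blocks.

If any step cannot be completed, the decoder outputs an arbitrary state.

**Remark 1 (Trade-offs and limits).** The number of guesses is an absolute constant, but it is enormous, so the result is asymptotic. When $n-2t$ is a constant fraction of $n$ and a small loss of rate is acceptable, [6] gives smaller registers. We do not prove that the additive term in Theorem 1 is necessary when $m\gg\kappa$, or that the $\log n$ term is necessary when $\kappa<\log n$.

## VI. Proof of Theorem 1

A quantum part has $\ell+2u$ qubits. A label has $O(u+d)$ bits, since a walk is described by its start and $O(1)$ bits per step. This gives property 1.

The quantum operations are Clifford circuits and measurements. The matrix $M^{\mathsf T}M$ has rational entries with bounded denominators. Its distinct eigenvalues are therefore separated by $2^{-\mathrm{poly}(n)}$, and step 2 takes polynomial time. Claim 3 bounds the number of guesses, which gives property 2. It remains to prove property 3.

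### A. A tail bound

The following is a variant of the argument in [19].

**Claim 1.** *Consider independent walks, with each step marked independently with probability $\omega$. Let $N$ count the marked steps that land in a fixed set $X$. If $\mathbb EN\le d$ and $0<\gamma\le1$, then $\Pr(|N-\mathbb EN|>\gamma d)\le2e^{-\gamma^2d/8}$.*

*Proof.* Let $\phi=1+\chi$ map $[n]$ to $[1/2,2]$, and let $\Phi=\mathrm{diag}(\phi)$. Averages of functions on $[n]$ are uniform.

The expected product of $\phi$ along one walk is at most $\Lambda^{d-1}\mathbb E\phi$, where $\Lambda=\|\Phi^{1/2}G\Phi^{1/2}\|$. This matrix is symmetric with nonnegative entries, so $\Lambda$ is its top eigenvalue.

Let $J$ be the averaging matrix and $K=J+\mu(I-J)$. Since $G\preceq K$, the number $\Lambda$ is at most the top eigenvalue of $K^{1/2}\Phi K^{1/2}$. On a function $a+x$, with $a$ constant and $\mathbb Ex=0$, the quadratic form of this matrix is
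$$\mathbb E[\phi(a+\sqrt\mu\,x)^2]\le a^2(\mathbb E\phi+4\mu\,\mathbb E\chi^2)+(\tfrac14+2\mu)\,\mathbb Ex^2 .$$
Since $\mu\le1/8$, both $\Lambda$ and $\mathbb E\phi$ are at most $1+\mathbb E\chi+\frac12\mathbb E\chi^2$.

Take $\chi=\omega(e^s-1)\mathbf 1_X$ with $|s|\le1/2$. Then
$$\mathbb E\chi+\tfrac12\mathbb E\chi^2\le\frac{\omega|X|}n\cdot\frac{e^{2s}-1}2\le\frac{\omega|X|}n(s+2s^2).$$
Multiplying over the walks gives $\mathbb Ee^{s(N-\mathbb EN)}\le e^{2s^2d}$. Apply Markov's inequality with $s=\pm\gamma/4$. ∎

### B. Locating the altered pieces

In this subsection we fix a set $B$ of $t$ registers, all the original pieces, and the original and received labels of $B$. The registers in $H=[n]\setminus B$ are *honest*, and their labels arrive unchanged. The only randomness is in the plans of $H$.

Let $C\supseteq H$ be the set of registers whose pieces are intact. Put $A=[n]\setminus C$ and $\pi=|C\setminus H|$. Honest tests always accept members of $C$.

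Call $i\in H$ *typical for $X$* if the number of its walk tests on $X$ is within $\eta d$ of $d|X|/n$.

**Claim 2.** *With probability at least $1-7\beta$, all of the following hold.*

- **(E1)** *No honest neighbor test accepts a member of $A$.*
- **(E2)** *Every piece receives at least $(\frac12-\eta)d$ honest walk tests. If the piece is in $A$, at most $2\eta d$ of them accept.*
- **(E3)** *Every honest register has at most $2\eta d$ walk tests that accept members of $A$, and it is typical for $U\triangle C$ for every guess $U$.*
- **(E4)** *For every $X\subseteq[n]$, at most $\eta|X|$ honest registers are not typical for $X$.*

*Proof.* An honest parity on an altered piece passes exactly when its vector is orthogonal to a fixed nonzero difference. By (1), event (E1) fails with probability at most $2n\Delta2^{-d}\le\beta$.

Now fix the first seeds. This fixes the guesses, of which there are at most $N_0$ by the first part of Claim 3.

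Consider the ideal experiment in which each honest walk test on $A$ accepts independently with probability $\eta=2^{-20}$. Given the walks, each register's outcomes depend on at most $20d$ linearly independent functionals of its second string. By (1), every event is at most $(1+2^{20d-\lambda})^n\le2$ times as likely in the real experiment as in the ideal one.

In the ideal experiment, Claim 1 with $\gamma=\eta$ bounds the failure probability of each count in (E2) and (E3) by $\varepsilon$. Here we use $|H|>n/2$. The total is at most $(N_0+3)n\varepsilon\le\beta$.

For (E4), the honest registers are atypical for a fixed $X$ independently, each with probability at most $\varepsilon$. A union bound over the nonempty sets $X$, together with (2), gives
$$\sum_{x\ge1}n^x(n\varepsilon)^{\eta x}\le2\beta .$$
The real failure probability is therefore at most $\beta+2(\beta+2\beta)=7\beta$. ∎

**Claim 3 (Guessing).** *For every received word, the number of guesses is at most an absolute constant $N_0$. If (E1) holds, some guess $U$ satisfies $|U\triangle C|\le\eta n$.*

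*Proof.* Let $\Pi$ be the projector onto the chosen eigenvectors. Then $\Pi_{ij}=\langle v_i,v_j\rangle$ and $\sum_j|v_j|^2=r$.

Put $Y_i=v_iv_i^{\mathsf T}/|v_i|$, with $Y_i=0$ if $v_i=0$. Entrywise, $0\le M^{\mathsf T}M\le G^2$. By Cauchy–Schwarz,
$$(r\eta^2)^2\le\Big(\sum_{i,j}(G^2)_{ij}|\Pi_{ij}|\Big)^2\le\Big(\sum_{i,j}(G^2)_{ij}|v_i||v_j|\Big)\Big(\sum_{i,j}(G^2)_{ij}\langle Y_i,Y_j\rangle\Big).$$
The first factor is at most $r$. Since $G^2\preceq J+\mu^2I$, the second is at most $\frac1n\sum_{i,j}\langle Y_i,Y_j\rangle+\mu^2r$. Summing over indices with nonzero vectors,
$$\sum_{i,j}\langle Y_i,Y_j\rangle=\sum_{i,j}\frac{\Pi_{ij}^2}{|v_i||v_j|}\le\sum_i\frac{\sum_j\Pi_{ij}^2}{|v_i|^2}\le n .$$
Hence $r^2\eta^4\le r(1+\mu^2r)$, which gives $r\le2\eta^{-4}$. The number of blocks, and so the number of guesses, is bounded by an absolute constant.

Now assume (E1). The vector $M^{\mathsf T}\mathbf 1_H$ equals $G\mathbf 1_H$ on $C$ and vanishes on $A$. With $\rho=|H|/n>1/2$, it is therefore within distance $\mu\sqrt n$ of $\rho\mathbf 1_C$. Since $\|M(I-\Pi)\|\le\eta$, the vector $z=\Pi M^{\mathsf T}\mathbf 1_H$ satisfies
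$$\|z-\rho\mathbf 1_C\|\le2\eta\sqrt n .$$

Call $j$ *accurate* if $|z_j-\rho\mathbf 1_C(j)|\le1/8$. At most $256\eta^2n\le\eta n/2$ indices are inaccurate. By Markov's inequality, block 0 has at most $\eta n/2$ members.

Since $\|M\|\le1$, we can write $z_j=\langle c,v_j\rangle$ with $|c|\le\sqrt n$. In any block other than block 0, the points $\sqrt n\,v_j$ are within $1/8$ of one another, so $z$ varies by at most $1/8$. Such a block cannot contain both an accurate member of $C$ and an accurate member of $A$, since that would give $\rho\le3/8$.

Let $U$ be the union of the blocks, other than block 0, that contain an accurate member of $C$. Then $U\triangle C$ contains only inaccurate indices and members of block 0. ∎

For the rest of this subsection, assume (E1)–(E4).

**Claim 4 (Checking).** *A possible guess exists, and every possible guess satisfies $|U\triangle C|\le7\eta n$.*

*Proof.* Apart from tests that accept members of $A$, an honest walk test disagrees with $U$ exactly when it lands in $U\triangle C$. By (E3), every honest register's number of disagreements is within $3\eta d$ of $d|U\triangle C|/n$.

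Hence all $n-t$ honest registers support the guess of Claim 3. Conversely, a possible guess has an honest supporter because $n-t>t$, and this gives the bound. ∎

**Claim 5 (Voting).** *If $b=|T\triangle H|\le2^{-13}n$, then $|\mathrm{Vote}(T)\triangle C|\le b/8$.*

*Proof.* Each piece in $D$ receives at least $d/16$ tests from $T\setminus H$. For a piece in $C$, this is because no honest test rejects it. For a piece in $A$, it is because at most $2\eta d$ honest tests accept it. Hence $|D|\le16b\le2^{-9}n$.

An honest register that is typical for $D$ has at most $\theta d$ tests on $D$. By (E4), the set $Y=H\setminus T'$ therefore has size at most $b+16\eta b\le2b$.

Let $W$ be the set of pieces that receive at least $d/4$ tests from $Y$. Then $|W|\le8b$, so an honest register that is typical for $W$ has at most $\theta d$ tests on $W$. Counting the tests from $Y$ on $W$ and using (E4),
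$$|W|/4\le\theta|Y|+\eta|W| .$$
Thus $|W|\le10\theta b$.

By (E2), each $j\notin W$ receives at least $(\frac14-3\eta)d\ge d/8$ correct verdicts from $T'\cap H$. If $j\in C$, it is therefore in the output.

Suppose instead that $j\in A\setminus W$ is in the output. Then $j\in D$, and $j$ receives at least $d/16$ tests from $T'\setminus H$. By the definition of $T'$, those registers have at most $b\theta d$ tests on $D$ in total. So there are at most $16\theta b$ such pieces.

The output is wrong in at most $26\theta b\le b/8$ places. ∎

**Claim 6.** *The set $S$ satisfies $|S\triangle C|\le\pi/2$. Step 5 recovers $f$ and $g$, whatever the traps of $B$ show.*

*Proof.* If $|U|\ge n-t+21\eta n$, then Claim 4 gives $\pi\ge14\eta n\ge2|U\triangle C|$, as required.

Otherwise $\pi\le28\eta n$. A set at distance $e\le7\eta n$ from $C$ is then within $e+\pi\le35\eta n<2^{-13}n$ of $H$. By Claim 5, one vote replaces $e$ by at most $(e+\pi)/8\le7\eta n$. After $\lceil\log n\rceil$ votes, $e\le\pi/7+n^{-2}$. Since $e$ and $\pi$ are integers, $2e\le\pi$.

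Put $a=|S\cap A|$. Then
$$|S|-2a=|C|-|S\triangle C|\ge n-t+\pi/2\ge t+1 .$$
So $f$ is recovered, and with it $k$. The traps of honest registers are then measured correctly.

Among the $4|S|$ values of $g$, at most $4a+\pi$ are wrong: four for each altered piece, and one trap for each member of $C\setminus H$. Finally,
$$4|S|-2(4a+\pi)\ge4(n-t)\ge4t,$$
so $g$ is recovered. ∎

### C. The traps

Call the plans *admissible* if, for each $j$, the vectors of all parities on $w_j$ are linearly independent on the coordinates of $\text{pad}_j$.

**Claim 7.** *The plans are admissible with probability at least $1-\beta$. Given admissible plans and the labels of any set $B$ of $t$ registers, the pair $(k,(y_j)_{j\in B})$ is uniform.*

*Proof.* By Claim 1, except with probability $\varepsilon$, piece $j$ receives at most $2d$ walk tests. It then carries at most $(\Delta+40)d=\lambda-d$ parities.

Fix the walks and a nonempty subset of these parity vectors. Fix all seeds except one that contributes to the subset. By (1), the subset sums to zero on the pad with probability at most $2\cdot2^{-\lambda}$. A union bound over subsets and pieces gives a failure probability of at most $n(\varepsilon+2^{1-d})\le\beta$.

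For admissible plans, the pads make the parities on pieces outside $B$ uniform and independent of $f$, $g$ and the pieces of $B$. The parities on pieces of $B$ are functions of those pieces and the plans. So the labels of $B$ reveal only $t$ values of $f$ and $3t$ values of $g$. One further value of $f$ and $t$ further values of $g$ remain uniform. ∎

For a Pauli operator $P$ on one quantum part, write
$$V_k^\dagger PV_k\ \propto\ P'\otimes X^\sigma Z^\zeta ,$$
where $P'$ acts on the data and the second factor acts on the trap. We say that $k$ *misses* $P$ if $\sigma=0$ and $P'\ne I$.

**Claim 8.** *A uniform key misses any fixed $P$ with probability at most $2(\ell+1)2^{-u}$.*

*Proof.* Let $P=X^{(a_0,a_1,a_2)}Z^{(b_0,b_1,b_2)}$, split according to the three blocks. Put $(a_0',a_1')=(a_0,a_1)+h_{k_2}^{\mathsf T}(a_2)$. Conjugating through the circuit gives
$$P'=X^{a_0'}Z^{b_0+h_{k_1}^{\mathsf T}(b_1)},\qquad\sigma=\big(a_1'+h_{k_1}(a_0'),\ b_2+h_{k_2}(b_0,b_1)\big).$$
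A miss therefore requires one of two events:

- $(b_0,b_1)\ne0$ and $h_{k_2}(b_0,b_1)=b_2$;
- $a_0'\ne0$ and $h_{k_1}(a_0')=a_1'$.

In the second event we condition on $k_2$, which fixes $a_0'$ and $a_1'$. Each event then requires half of the key to be a root of a nonconstant polynomial of degree at most $\ell+1$. ∎

### D. The decoding error

Fix the input $\psi$ and a $t$-attack with Kraus operators $E_\nu$. Enlarging supports if necessary, let $E_\nu$ act on a set $B_\nu$ of exactly $t$ registers. Let $|\varphi\rangle$ be the state after Block I, including the reference.

For each value of its randomness, the encoder outputs labels $c$ and a pure state $|\Psi\rangle$ of the quantum parts and the reference. The decoder measures the labels. The experiment therefore splits into *branches* $(\nu,\tilde c_B)$, where $B=B_\nu$ and $\tilde c_B$ is the received value of the labels of $B$.

In a branch, the operator $F=\langle\tilde c_B|E_\nu|c_B\rangle$ acts on the quantum parts of $B$. It depends on the encoder's randomness only through $c_B$. For every $c$,
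$$\sum_{\text{branches}}F^\dagger F=I.\tag{4}$$
The decoding error is the expectation, over the encoder's randomness, of the sum over branches of the output weight orthogonal to $\psi$. A branch contributes at most $\|F\Psi\|^2$. We distinguish three cases.

*Case 1: The plans are not admissible.* By (4) and Claim 7, this contributes at most $\beta$.

*Case 2: One of (E1)–(E4) fails.* Fix a branch, $f$, $g$, the pads, and the plans of $B$. This fixes $F\Psi$, while the plans of $H$ remain independent and uniform. By Claim 2 and (4), this case contributes at most $7\beta$.

*Case 3: The plans are admissible and (E1)–(E4) hold.* Expand $F=\sum_P\gamma_PP$ in Pauli operators on the quantum parts of $B$. Apply the decomposition before Claim 8 to each register, obtaining $P'$, $\sigma(P)$ and $\zeta(P)$. For fixed $k$, this triple determines $P$.

By Claim 6, the decoder uses the correct key. Suppose it measures the traps as $y+\sigma$. The remaining unnormalized state is
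$$\sum_{P:\ \sigma(P)=\sigma}\gamma_P\,\tau_P\,(-1)^{\zeta(P)\cdot y}\,P'|\varphi\rangle ,\tag{5}$$
where the phase $\tau_P$ depends only on $P$ and $k$. Again by Claim 6, the decoder erases exactly the registers with $\sigma_j\ne0$, and there are at most $t$ of them.

Call $P$ *bad* if $k$ misses one of its tensor factors. If $P$ is not bad, then $P'$ acts only on erased blocks. Step 6 maps that term of (5) to $\psi$ tensored with some vector. Hence the weight orthogonal to $\psi$ is at most the squared norm of the sum of the bad terms in (5).

This bound is nonnegative and is defined whether or not (E1)–(E4) hold, so we may drop that condition. Fix admissible plans and $c_B$. This fixes the coefficients $\gamma_P$, and by Claim 7 the pair $(k,y_B)$ is uniform.

For fixed $k$, two distinct terms of (5) differ in $P'$ or in $\zeta$:

- If they differ in $P'$, they are orthogonal, because the data blocks of $B$ are maximally mixed in $\varphi$.
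- If they differ in $\zeta$, their cross term vanishes on averaging over $y_B$.

Summing over $\sigma$ and applying Claim 8, the branch contributes on average at most
$$\sum_P|\gamma_P|^2\Pr_k(P\text{ is bad})\le2n(\ell+1)2^{-u}\sum_P|\gamma_P|^2\le2^{-\kappa-3}\sum_P|\gamma_P|^2 .$$
The sum $\sum_P|\gamma_P|^2$ is the normalized trace of $F^\dagger F$. By (4), these traces add up to 1 over the branches. So Case 3 contributes at most $2^{-\kappa-3}$.

The decoding error is at most $8\beta+2^{-\kappa-3}<2^{-\kappa}$. This proves Theorem 1. ∎

## VII. Proof of Theorem 2

Divide the registers into groups $L$, $Y$ and $R$ of sizes $t$, $n-2t$ and $t$.

The first bound is the entropic Singleton bound (see [20]), and we include its proof. Let the message be maximally entangled with a reference $Q$, let $\hat Q$ be the decoder's output, and let $\mathsf S$ denote entropy.

Replacing $R$ by a fixed state is a $t$-attack, so the message can be decoded from $LY$. Fano's inequality gives $\mathsf S(Q\hat Q)\le1+2m\delta$. Data processing and the Araki–Lieb inequality give
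$$\mathsf S(LY)-\mathsf S(QLY)\ge\mathsf S(\hat Q)-\mathsf S(Q\hat Q)\ge(1-4\delta)m-2 .$$
The same holds with $R$ in place of $L$. Add the two inequalities, and use subadditivity together with weak monotonicity, $\mathsf S(L)+\mathsf S(R)\le\mathsf S(QLY)+\mathsf S(QRY)$. This yields $\mathsf S(Y)\ge(1-4\delta)m-2$, and $\mathsf S(Y)\le(n-2t)q$.

Now let $n=2t+1$, so that $Y$ is a single register. Let $|\psi_0\rangle$ and $|\psi_1\rangle$ be the encodings of two orthogonal messages under an isometric extension of the encoder. Let $\rho_0,\rho_1$ be their marginals on $Y$, and write $\mathcal F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$.

Replacing $Y$ by a fixed state is a $t$-attack. Hence an observable $O$ on $LR$, of norm at most 1, distinguishes the two states $(\psi_0\pm\psi_1)/\sqrt2$ with error at most $\delta$. This gives $\mathrm{Re}\langle\psi_0|O|\psi_1\rangle\ge1-2\delta$. By Uhlmann's theorem $\mathcal F(\rho_0,\rho_1)\ge1-2\delta$, and Cauchy–Schwarz gives
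$$\mathrm{tr}(\rho_0\rho_1)\ge2^{-q}(1-2\delta)^2 .\tag{6}$$

Consider $|\psi_0\rangle\otimes|\psi_1\rangle$, with groups $L_0Y_0R_0$ and $L_1Y_1R_1$. Its marginal $\sigma_0$ on $L_1Y_0R_0$ results from sending message 0 and replacing $L$. Its marginal $\sigma_1$ on $L_1Y_1R_0$ results from sending message 1 and replacing $R$. The decoder distinguishes these states with error at most $\delta$, so $\mathcal F(\sigma_0,\sigma_1)\le2\sqrt\delta$.

Swapping $Y_0$ and $Y_1$ turns a purification of $\sigma_0$ into a purification of $\sigma_1$. The overlap of these purifications is $\mathrm{tr}(\rho_0\rho_1)$. Uhlmann's theorem and (6) give
$$2^{-q}(1-2\delta)^2\le2\sqrt\delta ,$$
and hence $q\ge\kappa/2-3$. ∎

## VIII. Application to Quantum Secret Sharing

Suppose a dealer gives one register to each of $n=2t+1$ parties. By (3), any $t$ data blocks are independent of the message. The labels, traps and key are drawn independently of the message too. So any $t$ parties learn nothing about the secret. By Theorem 1, they also cannot prevent its recovery by tampering with their shares, except with error $2^{-\kappa}$.

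The code is therefore a perfectly private, robust quantum secret sharing scheme with shares of $m+O(\kappa+\log n+\log m)$ qubits. Sending one share over each of $n$ channels gives one-round private and reliable transmission when $t$ of the channels are adversarial. For $\kappa\ge\log n$, the total communication is $O(n(m+\kappa))$ qubits. This saves a factor of order $n$ over [4]. Theorem 2 shows that the size of each share is optimal up to a constant factor.

## References

[1] S. Kas Hanna and S. El Rouayheb, "Guess & Check codes for deletions and synchronization," *ISIT*, 2017.

[2] E. Knill and R. Laflamme, "Theory of quantum error-correcting codes," *Phys. Rev. A*, 1997.

[3] R. Cleve, D. Gottesman and H.-K. Lo, "How to share a quantum secret," *Phys. Rev. Lett.*, 1999.

[4] C. Crépeau, D. Gottesman and A. Smith, "Approximate quantum error-correcting codes and secret sharing schemes," *EUROCRYPT*, 2005.

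[5] H. Barnum, C. Crépeau, D. Gottesman, A. Smith and A. Tapp, "Authentication of quantum messages," *FOCS*, 2002.

[6] T. Bergamaschi, L. Golowich and S. Gunn, "Approaching the quantum Singleton bound with approximate error correction," *STOC*, 2024.

[7] F. Ma, X. Tan and J. Wright, "Haar random codes attain the quantum Hamming bound, approximately," preprint, 2025.

[8] T. Rabin and M. Ben-Or, "Verifiable secret sharing and multiparty protocols with honest majority," *STOC*, 1989.

[9] A. Cevallos, S. Fehr, R. Ostrovsky and Y. Rabani, "Unconditionally-secure robust secret sharing with compact shares," *EUROCRYPT*, 2012.

[10] A. Bishop, V. Pastro, R. Rajaraman and D. Wichs, "Essentially optimal robust secret sharing with maximal corruptions," *EUROCRYPT*, 2016.

[11] S. Fehr and C. Yuan, "Robust secret sharing with almost optimal share size and security against rushing adversaries," *TCC*, 2020.

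[12] P. Manurangsi, A. Srinivasan and P. N. Vasudevan, "Nearly optimal robust secret sharing against rushing adversaries," *CRYPTO*, 2020.

[13] N. Alon, E. Mossel and R. Pemantle, "Distributed corruption detection in networks," arXiv:1505.05637.

[14] B. Barak, P. Raghavendra and D. Steurer, "Rounding semidefinite programming hierarchies via global correlation," *FOCS*, 2011.

[15] F. G. Jeronimo, S. Srivastava and M. Tulsiani, "Near-linear time decoding of Ta-Shma's codes via splittable regularity," *STOC*, 2021.

[16] W. Huang, M. Langberg, J. Kliewer and J. Bruck, "Communication efficient secret sharing," *IEEE Trans. Inf. Theory*, 2016.

[17] N. Alon, "Explicit expanders of every degree and size," arXiv:2003.11673.

[18] N. Alon, O. Goldreich, J. Håstad and R. Peralta, "Simple constructions of almost $k$-wise independent random variables," *Random Struct. Algorithms*, 1992.

[19] C. A. León and F. Perron, "Optimal Hoeffding bounds for discrete reversible Markov chains," *Ann. Appl. Probab.*, 2004.

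[20] M. Grassl, F. Huber and A. Winter, "Entropic proofs of Singleton bounds for quantum error-correcting codes," *IEEE Trans. Inf. Theory*, 2022.
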